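# Linear Time Alphabet Reduction over General Ordered Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repeat in a string is a pair of equal substrings, and its distance is the difference of their starting positions. For example, `abracadabra` contains the repeat `abra` of length 4 and distance 7. If symbols can only be compared, then finding all repeats is as hard as sorting. Nevertheless, Ellert and Fischer found all runs, and hence all repeats that are at least as long as their distance, in linear time. We show that linear time reaches exponentially further. In $O(n)$ time, a length-$n$ string over a general ordered alphabet can be replaced by a string over $[1,n]$ that has no new repeats and retains every repeat of distance $d$ and length at least $\lg d\,(\lg\lg d)^4$. No length bound in $o(\lg d)$ is possible. We also show that retaining all repeats of length at least $L\le\lg n$ takes $\Theta((n/L)\lg n)$ time. For general ordered alphabets, this gives the optimal trade-off between construction and query time for longest common extensions, and it sorts any $b$ suffixes in optimal $O(n+b\lg b)$ time.

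## 1 Introduction and Related Work

A repeat of length $\ell$ and distance $d$ consists of two equal substrings of length $\ell$ that start $d$ positions apart. Over the alphabet $[1,n]$, the suffix array can be built in linear time [13], and it gives access to all repeats of a length-$n$ string. The situation is different over a *general ordered alphabet*, whose symbols can only be compared. Deciding whether there is any repeat at all is the element distinctness problem, which needs $\Omega(n\lg n)$ comparisons. The Lempel-Ziv factorization of a string with $\sigma$ distinct symbols needs $\Omega(n\lg\sigma)$ comparisons [16].

Runs, which are the maximal periodic substrings, turned out to be an exception. Kolpakov and Kucherov [15] computed them in linear time over integer alphabets, and Bannai et al. [1] reduced the task to longest common extension (LCE) queries. For general ordered alphabets, the time was improved by Kosolobov [17], by Gawrychowski et al. [12] and by Crochemore et al. [6], until Ellert and Fischer [7] reached $O(n)$. Runs describe exactly the repeats with $\ell\ge d$. The algorithm of [7] depends on this, since it starts from a Lyndon word that spans a whole period.

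The best general-purpose tool is due to Gawrychowski et al. [12], who answer $q$ LCE queries in $O(n\log^*n+q\lg\lg n)$ total time. Their solution contains a static structure, built in $O(n\log^*n)$ time, that measures common extensions in units of $\Theta(\lg^6n)$ symbols. It sorts $b$ suffixes in $O(n\log^*n+b\lg b\lg\lg n)$ time. Ellert, Gawrychowski and Gourdel [8] had to work around the term $n\log^*n$ in their optimal square detection algorithm for unordered alphabets. These results leave a basic question unanswered: *which repeats can be found in linear time without sorting the alphabet?*

**Our Contributions.** We answer this question with a reduction to integer alphabets. A *surrogate* of a string $S$ of length $n$ is a string $T\in[1,n]^n$ such that $T[x]=T[y]$ implies $S[x]=S[y]$. Every repeat of $T$ is a repeat of $S$, and we want $T$ to *preserve* as many repeats of $S$ as possible. For example, $1\,2\,3\,4\,5\,6\,7\,1\,2\,3\,4$ is a surrogate of `abracadabra` that preserves the repeat `abra`. We prove two main results.

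- In $O(n)$ time, we compute a surrogate that preserves all repeats with $\ell\ge\lg d\,(\lg\lg d)^4$ (Theorem 13). Every threshold in $o(\lg d)$ requires superlinear time (Corollary 15).
- For every $L\le\lg n$, we compute in $O((n/L)\lg n)$ time a surrogate that preserves all repeats with $\ell\ge L$ (Theorem 12). This is optimal (Corollary 15).

Thus the boundary of linear time lies at $\ell=(\lg d)^{1+o(1)}$, far below the bound $\ell\ge d$ given by runs. Above the boundary, integer alphabet algorithms can simply be run on the surrogate. We obtain the following bounds for general ordered alphabets.

| Problem | Time |
|---|---|
| LCE structure with worst-case query time $O(L)$, for $L\le\lg n$ | $\Theta((n/L)\lg n)$ to build |
| Sorting $b\ge2$ given suffixes | $\Theta(n+b\lg b)$ |
| Longest repeated or common substring, of length $\ell\ge1$ | $O(n+(n/\ell)\lg n)$ |
| Lempel-Ziv parsing within a factor $\lg n$ of the optimum | $O(n)$ |

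There are two obstacles. First, we need a sparse sample of positions that is chosen consistently in equal substrings. Synchronizing sets [14] provide this for integer symbols. Comparisons between nearby symbols cannot provide it, because all parts of a strictly increasing string look alike. We rank sliding window minima (as in winnowing [19]) against a few sorted pivots, and twice apply a variant of the deterministic coin tossing of Cole and Vishkin [5]. All resulting functions are piecewise monotone, so the sample can be found by binary search.

Second, we work on many scales and cannot afford to read the string once per scale. We therefore remove the term $n\log^*n$ from the structure of [12].

**A Note on the Model.** All algorithms are deterministic and run on a word RAM with words of $\Omega(\lg n)$ bits. They access the input only through constant time comparisons with outcome $<$, $=$ or $>$. The lower bounds count these comparisons and apply to deterministic algorithms.

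Section 2 collects notation and known tools, and Section 3 describes the LCE structure. Section 4 treats repeats of one fixed length, from which Section 5 derives the surrogates. Lower bounds and applications follow in Section 6.

## 2 Preliminaries

We write $\lg x=\max\{1,\lceil\log_2x\rceil\}$. Intervals such as $[i,j)$ contain only integers. We assume that $n$ exceeds a suitable constant, since otherwise we can sort the symbols.

**Strings and Repeats.** We write $S[i..j)$ for $S[i]\cdots S[j-1]$, and $\prec$ for the lexicographical order. A *repeat* of $S$ is a triple $\langle i,j,\ell\rangle$ with $i<j$, $\ell\ge1$ and $S[i..i+\ell)=S[j..j+\ell)$. Its distance is $j-i$. An *LCE query* asks for the length of the longest common prefix of two suffixes. With *cap* $c$, it asks for the minimum of this length and $c$. Leftward queries are queries on the reversed string.

We build surrogates with the following result.

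**Lemma 1** (Gawrychowski et al. [11]). *Given $q$ triples $\langle i,j,\ell\rangle$, one can compute in $O(n+q)$ time a string $T\in[1,n]^n$ such that $T[x]=T[y]$ if and only if $x$ and $y$ are connected in the graph with the edges $\{i+o,j+o\}$, taken over all triples and all $o\in[0,\ell)$.*

We only supply repeats of $S$, which we call *equations*. Then $T$ is a surrogate. The equations *imply* the repeats that $T$ preserves, and adding equations never destroys an implied repeat.

**Lemma 2.** *For $\alpha\in[2,n]$, one can compute in $O(n\lg\alpha)$ time $O(n)$ equations that imply all repeats of distance at most $\alpha$.*

*Proof.* Cover $S$ by intervals of length $2\alpha$ that start $\alpha$ positions apart. Sort the symbols of each interval, and output an equation of length one for each pair of equal neighbours. ∎

**Runs and Next Smaller Suffixes.** A string $X$ has period $p$ if $X[x]=X[x+p]$ whenever both sides are defined. By the periodicity lemma [9], a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. A *run* is a substring $S[s..e]$ of length at least twice its shortest period $p$ that cannot be extended with this period. Its *run equation* is $\langle s,s+p,e-s+1-p\rangle$.

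Let $\mathsf{nss}[x]$ be the first position after $x$ at which a suffix smaller than $S[x..n]$ starts, or $n+1$ if there is none. Over a general ordered alphabet, the array $\mathsf{nss}$ [4] and the $O(n)$ runs [7] can be computed in $O(n)$ time.

**Lemma 3.** *After $O(n)$ time preprocessing, the smallest suffix that starts in a given interval can be found in constant time.*

*Proof.* Let it start at $p$, and let $x$ be another position of the interval. If $x<p$, then $\mathsf{nss}[x]\le p<\mathsf{nss}[p]$. If $x>p$, then $x<\mathsf{nss}[p]$. In this case either $\mathsf{nss}[p]=n+1$, or the suffix at $\mathsf{nss}[p]$ is smaller than the one at $x$, so $\mathsf{nss}[x]\le\mathsf{nss}[p]$. Hence $p$ is the leftmost maximum of $\mathsf{nss}$ in the interval, and a range maximum structure [2] finds it. ∎

**Further Tools.** A sequence of $q$ union-find operations that involves $N$ elements takes $O(q+N\log^*N)$ time [20, 12]. Multikey quicksort with median pivots sorts $k$ strings of total length $N$ in $O(N+k\lg k)$ time [3]. For strings over $[1,n]$, LCE queries take constant time after linear preprocessing [13, 2].

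**Lemma 4** (Kempa and Kociumaka [14]). *Given $Z\in[1,m]^m$ and an integer $\theta\in[1,m/2]$, one can compute in $O(m)$ time a $\theta$-synchronizing set of size $O(m/\theta)$. This is a set $M\subseteq[1,m-2\theta+1]$ with two properties:*

1. *If $Z[x..x+2\theta)=Z[y..y+2\theta)$, then $x\in M$ if and only if $y\in M$.*
2. *For $x\le m-3\theta+2$, the set $M\cap[x,x+\theta)$ is empty if and only if $Z[x..x+3\theta-1)$ has a period of at most $\theta/3$.*

## 3 The LCE Algorithm Revisited

The algorithm of [12] remembers known equalities between substrings of length $4^k$ in one union-find structure for each $k$. The term $n\log^*n$ comes from the lowest levels, which have $\Theta(n)$ elements. We replace these levels by a new test.

Let $\kappa\ge1$ be minimal with $(4/3)^\kappa\ge\log^*n$, and let $t=4^\kappa$. Then $\log^*n\le t=(\log^*n)^{O(1)}$. In this section we assume that the last symbol of $S$ is unique.

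### 3.1 A Test with a Gap

Write $x\sim_Ry$ if $x=y$, or if $S[x-R..x+R]$ and $S[y-R..y+R]$ both exist and are equal. This is an equivalence relation, and it implies $x\sim_{R'}y$ for all $R'\le R$. Let
$$h=\lceil\log_{10/9}t\rceil,\qquad R_\rho=64^{\,h-\rho}\,t\quad\text{for }\rho\in[0,h].$$
Thus $h=O(\kappa)$, $R_h=t$ and $R_0=t^{O(1)}$. We design a procedure $\mathrm{test}(x,y)$ that answers *yes* only if $x\sim_ty$, and *no* only if $x\not\sim_{R_0}y$.

The pair $(x,y)$ passes through the stages $\rho=0,\dots,h-1$. Stage $\rho$ either answers, or replaces each of the two positions by one that is equivalent under $\sim_{R_{\rho+1}}$. The purpose is to move all tests into a small set of positions.

**One Stage.** Stage $\rho$ divides the string into blocks of length $\beta=R_\rho/4=16R_{\rho+1}$. A block $B$ may be *linked*. It then stores a shift $s$ such that $z\sim_{R_{\rho+1}}z+s$ for all $z\in B$, and its *targets* are the one or two blocks that intersect $B+s$. Each block has one of four states:

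- *Fresh*: the initial state, without a link.
- *Kept*: without a link. This state is final.
- *Primary*: linked, and all targets are kept. This state is final.
- *Secondary*: linked, and every target is kept or primary.

From any position in a block that is not fresh, at most two links lead to a kept block.

The stage handles $(x,y)$ as follows. If $x=y$, it answers *yes*. If one of the positions lies in a fresh block, it checks $x\sim_{R_\rho}y$ by scanning and answers *no* on failure. On success, it links the block of $x$ if this is fresh, and then the block of $y$ if this is still fresh. Finally, it follows the links from $x$ and $y$ into kept blocks and passes on the resulting pair.

We describe how to link the block $B$ of $x$; the block of $y$ is treated symmetrically. Let $\delta=y-x$. The scan has shown that $S[u]=S[u+\delta]$ whenever $|u-x|\le4\beta$. Every position $u$ within distance $R_{\rho+1}$ of $B$ satisfies $|u-x|<2\beta$.

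- If $|\delta|\ge\beta$, then $s=\delta$ is a valid shift.
- Otherwise we take $s=\delta\lceil\beta/|\delta|\rceil$, so that $\beta\le|s|<2\beta$. This shift is valid because $u,u+\delta,\dots,u+s$ all lie within distance $4\beta$ of $x$.

In both cases the targets differ from $B$ and lie within distance $R_\rho$ of $x$ or $y$. Every target that is fresh or secondary becomes kept and loses its link, if it has one. Then $B$ becomes primary if all its targets are kept, and secondary otherwise.

**After the Last Stage.** A union-find structure records known relations $\sim_t$ between positions that leave the last stage. If the two positions are in the same set, we answer *yes*. Otherwise we check $\sim_t$ by scanning. On success we unite the sets and answer *yes*, and on failure we answer *no*.

**Lemma 5.** *The answers are correct. A sequence of $q$ tests, of which $q'$ are answered with no, takes $O(n+q\kappa+q'R_0)$ time.*

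*Proof.* The positions that enter stage $\rho$ are equivalent to the original ones under $\sim_{R_\rho}$. Those that leave the last stage are equivalent to them under $\sim_t$. This justifies both kinds of answers.

We claim that each stage has at most four times as many kept blocks as primary blocks. Suppose that $A$ becomes kept while $B$ is linked. If $B$ becomes primary, we charge $A$ to $B$. Otherwise the other target of $B$ is a primary neighbour of $A$, and we charge $A$ to this neighbour. A primary block is charged at most twice in each way, which proves the claim.

Let $N_\rho$ be the total length of the blocks of stage $\rho$ that are not fresh at the end. By the claim, at most $\frac45N_\rho/\beta$ blocks of this stage are kept. Every block of the next stage that is not fresh lies within distance $R_{\rho+1}=\beta/16$ of such a block. Therefore
$$N_{\rho+1}\le\frac45\cdot\frac{N_\rho}{\beta}\cdot\Big(\beta+\frac{2\beta}{16}\Big)=\frac9{10}N_\rho .$$

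A successful scan in stage $\rho$ costs $O(\beta)$ and removes a block from the fresh state. All these scans take $O(\sum_\rho N_\rho)=O(n)$ time.

At most $(9/10)^hn\le n/t$ different positions leave the last stage. Hence the final union-find structure takes $O(q+n)$ time, and it causes at most $n/t$ successful scans of cost $O(t)$ each.

A failed scan costs $O(R_0)$ and ends the test with *no*. The remaining work is $O(h)$ per test and $O(n)$ for initialization. ∎

### 3.2 Answering the Queries

The upper levels follow [12]. Let $C_k$ be the set of positions whose $k$ lowest digits in base 4 are all non-zero. These sets are nested, and $|C_k|=O((3/4)^kn)$. For each $k\ge\kappa$ we maintain a union-find structure $U_k$ on $C_k$, in which positions of the same set start equal substrings of length $4^k$. Each position stores an array of its elements in these structures. In total there are $O((3/4)^\kappa n)=O(n/\log^*n)$ elements.

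A query $(i,j)$ with $i\ne j$ and cap $c$ moves a pair $(x,y)$, initially $(i,j)$, to the right over matching symbols. For $x,y\in C_k$ and $k\ge\kappa$, the procedure $\mathrm{advance}(k)$ tries to move it by $4^k$:

1. If $x$ and $y$ are in the same set of $U_k$, move the pair and return.
2. If $k>\kappa$, call $\mathrm{advance}(k-1)$ four times. The pair stays in $C_{k-1}$.
3. If $k=\kappa$, call $\mathrm{test}(x,y)$. On *yes*, move the pair. On *no*, abort all active calls and finish the query by scanning.
4. Unite in $U_k$ the two positions at which this call started.

The query first scans $R_0$ symbols and then performs the rounds $k=0,1,\dots$. Round $k$ starts with $x,y\in C_k$. It chooses $a\in\{1,2,3\}$ such that both $x+a4^k$ and $y+a4^k$ have $k+1$ non-zero lowest digits. This is possible because each position excludes at most one value of $a$. The round then moves the pair $a$ times by $4^k$, by scanning if $k<\kappa$ and by $\mathrm{advance}(k)$ otherwise. The query ends at the first mismatch, or when a round would start with $x-i\ge c$. Thus there are $O(\lg c)$ rounds.

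When a test answers *no*, the $R_0$ symbols before $x$ and $y$ are known to match. So there is a mismatch among the next $R_0+1$ symbols, and the final scan takes $O(R_0)$ time.

A call of $\mathrm{advance}$ that passes step 1 either performs a union or is aborted, and a query aborts $O(\lg c)$ calls. Hence there are $O(n)$ calls plus $O(\lg c)$ per query, and the same bound holds for the time spent in the structures $U_k$. At most $|C_\kappa|$ tests answer *yes*, since each leads to a union, and at most one per query answers *no*. Since $\kappa|C_\kappa|=O(n)$, Lemma 5 gives the following bound.

**Lemma 6.** *An online sequence of $q$ LCE queries with caps $c_1,\dots,c_q$ can be answered in $O\big(n+q(\log^*n)^{O(1)}+\sum_r\lg c_r\big)$ time.*

## 4 Algorithm for a Single Scale

Fix a power of two $\tau\ge4$. A *cell* is an interval $[a\tau,(a+1)\tau)$, and a *window* is a union of consecutive cells. Given a window of length $m$, we compute equations that imply every repeat of length $12\tau$ whose two occurrences lie in the window.

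To avoid boundary cases, we pad $S$ on each side with $n$ new, pairwise distinct symbols. This creates no repeats, and it suffices because we only use $\tau=o(n)$. All auxiliary functions below are also defined on a constant number of cells on either side of the window.

In this section, a *query* is an LCE query with cap at most $12\tau$, in either direction, followed by one comparison of symbols. One query compares two substrings of length at most $12\tau$.

### 4.1 Marking Positions

Suppose that a function is monotone on a prefix of a cell and also monotone on the rest of the cell. Then the cell splits into at most four *segments*. These are intervals $[a,b)$ such that the function is monotone on $[a,b]$. There is one for each of the two parts, and one for each step that leaves a part. We call $a$ and $b$ the *endpoints* of the segment.

**Window Minima.** Let $\mu(x)$ be the start of the smallest suffix that starts in $[x,x+\tau)$, and let
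$$v(x)=S[\mu(x)..\mu(x)+2\tau)=\min\{S[p..p+2\tau):p\in[x,x+\tau)\}.$$
The second expression shows that $v(x)$ depends only on $S[x..x+3\tau-1)$.

Let $x$ run through a cell $[e-\tau,e)$. The position $\mu(x)$ never decreases. While $\mu(x)<e$, the value $v(x)$ is a minimum over the shrinking interval $[x,e)$. Afterwards it is a minimum over the growing interval $[e,x+\tau)$. So $v$ has at most four segments per cell, and binary search with Lemma 3 finds them in $O(\lg\tau)$ time.

The *pivots* $Y_1\prec Y_2\prec\cdots$ are the distinct values of $v$ at all endpoints of these segments. There are $O(m/\tau)$ pivots, and they include the value of $v$ at the first position of every cell. Define
$$g(x)=\begin{cases}2r&\text{if }v(x)=Y_r,\\2r+1&\text{if }v(x)\text{ is not a pivot and exactly }r\text{ pivots are smaller.}\end{cases}$$
The segments of $v$ are also segments of $g$. Once the pivots are sorted, we know $g$ at all endpoints. Moreover, for any $x$ and any integer $u$, one query decides whether $g(x)\ge u$.

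**Heights.** For non-negative integers $u$ and $w$, let $H(u,w)$ be the least $\eta\ge0$ with $\lfloor u/2^\eta\rfloor=\lfloor w/2^\eta\rfloor$. For a function $\varphi$ with such values, the *$\varphi$-height* of $x$ is $H(\varphi(x),\varphi(x+1))$.

**Lemma 7.** *If $\varphi$ is monotone on $[a,b]$, then the largest $\varphi$-height in $[a,b)$ is $H(\varphi(a),\varphi(b))$. If it is positive, only one position of $[a,b)$ attains it.*

*Proof.* The function $\lfloor\varphi/2^\eta\rfloor$ is monotone, so it is constant on $[a,b]$ exactly if it agrees at $a$ and $b$. If it is constant and $\eta>0$, then $\lfloor\varphi/2^{\eta-1}\rfloor$ takes at most two values and changes at most once. ∎

Let $\hat g(x)$ be the largest $g$-height in $[x,x+\tau)$. In a cell $[e-\tau,e)$ we have $\hat g=\max(P,Q)$, where $P(x)$ and $Q(x)$ are the largest $g$-heights in $[x,e)$ and in $[e,x+\tau)$. (The maximum over an empty interval is 0.) Since $P$ is non-increasing and $Q$ is non-decreasing, $\hat g$ has at most four segments per cell. The values of $\hat g$ are $O(\lg m)$, so the $\hat g$-heights are $O(\lg\lg m)$.

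A position $x$ is

- a *peak* if its $g$-height is positive and equals both $\hat g(x-\tau+1)$ and $\hat g(x)$;
- *dominant* if its $\hat g$-height is positive and is the largest one in some interval of length $\tau$ that contains $x$.

We call $x$ *marked* if it is a peak or dominant. Let $Z[x]$ be the pair that consists of a bit indicating whether $x$ is a peak, and of the $\hat g$-height of $x$ if $x$ is dominant, or 0 otherwise. Thus $x$ is marked exactly if $Z[x]\ne(0,0)$.

**Lemma 8.** *For a fixed window, the following statements hold.*

1. *$Z[x]$ is determined by $S(x-\tau..x+5\tau)$.*
2. *Each value other than $(0,0)$ occurs at most eight times in a cell. A cell has $O(\lg\lg m)$ marked positions.*
3. *For every $u$, either $[u,u+2\tau)$ contains a marked position, or $v$ is constant on $[u,u+3\tau]$.*

*Proof.* (1) The $g$-height of $y$ is determined by $S[y..y+3\tau)$. Hence $\hat g(y)$ and the $\hat g$-height of $y$ are determined by $S[y..y+4\tau)$. The definition of $Z[x]$ only involves positions $y$ with $|y-x|<\tau$.

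(2) A peak has the largest $g$-height in its cell. By Lemma 7, each segment of $g$ contains at most one peak.

An interval of length $\tau$ that contains $x$ also contains the first or last position of the cell of $x$. So if $x$ is dominant with $\hat g$-height $\eta$, then this height is the largest one in the part of its $\hat g$-segment that ends at $x$, or in the part that starts at $x$. By Lemma 7, $x$ is the first or the last position of this segment with $\hat g$-height at least $\eta$. This gives at most two dominant positions per segment and height.

(3) If $\hat g$ is not constant on $[u,u+2\tau]$, then $[u,u+\tau)$ or $[u+\tau,u+2\tau)$ contains a position of positive $\hat g$-height. A highest position of that interval is dominant.

If $\hat g$ has the constant value $\eta>0$ on $[u,u+2\tau]$, then $[u+\tau,u+2\tau)$ contains a position of $g$-height $\eta$, and this is a peak.

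If the constant value is 0, then $g$ is constant on $[u,u+3\tau]$. This interval contains the first position of a cell, where $v$ is a pivot. Hence $v$ equals this pivot throughout the interval. ∎

### 4.2 Computing the Marks

Consider a prefix or suffix of a segment of $g$. By Lemma 7, its largest $g$-height is $H(g(a),g(y))$, where $a$ is an endpoint and $y$ is some position. We know $g(a)$. The condition $H(g(a),g(y))\le\eta$ says that $g(y)$ lies in a known interval, so two queries decide it. Binary search over $\eta$ finds the height with $O(\lg\lg m)$ queries.

The intervals that define $P(x)$ and $Q(x)$ consist of a constant number of such prefixes and suffixes. We can therefore evaluate $P$, $Q$ and $\hat g$ with $O(\lg\lg m)$ queries. Now we process the cells in three steps.

1. In each segment of $g$, find the highest position by binary search, and check whether it is a peak.
2. Find the segments of $\hat g$ by binary search for the first position of the cell with $Q>P$.
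3. For each segment of $\hat g$ and each of the $O(\lg\lg m)$ positive heights $\eta$, find the first and last position of $\hat g$-height at least $\eta$. By Lemma 7, this is a binary search on the values of $\hat g$. Call the results *candidates*, and evaluate their heights.

By the proof of Lemma 8(2), every dominant position is a candidate. If an interval of length $\tau$ contains a position higher than a candidate $x$, then it also contains a higher candidate, namely its highest position. Thus we can decide whether $x$ is dominant by inspecting the candidates in its own cell and the two neighbouring cells. This proves the next lemma.

**Lemma 9.** *Given the sorted pivots, the marked positions and their values in $Z$ can be listed with $O(\lg\tau\,(\lg\lg m)^2)$ queries and further operations per cell.*

### 4.3 From Marks to Equations

Call a set $M$ of positions *aligning* if it has the following property. For every repeat $\langle i,j,12\tau\rangle$ in the window such that $[i+2\tau,i+4\tau)$ contains a marked position, there is an $o\in[0,12\tau)$ with $i+o\in M$ and $j+o\in M$.

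**Lemma 10.** *The set of marked positions is aligning. Every $(\tau/4)$-synchronizing set of $Z$ is aligning as well.*

*Proof.* Let $x\in[i+2\tau,i+4\tau)$ be marked and let $d=j-i$. By Lemma 8(1), $Z[y]=Z[y+d]$ for all $y\in[i+\tau,i+7\tau]$. Taking $y=x$ proves the first claim.

Let $M$ be synchronizing, and suppose that it avoids the cell of $x$. By Lemma 4(2), the cell is covered by substrings of $Z$ of length $3\tau/4-1$ that start at consecutive positions and have periods of at most $\tau/12$. By the periodicity lemma, their shortest periods coincide. So $Z$ has such a period on the whole cell, and the value $Z[x]$ occurs there at least twelve times. This contradicts Lemma 8(2).

Hence $M$ contains some $y\in(i+\tau,i+5\tau)$. Since $Z[y..y+\tau/2)=Z[y+d..y+d+\tau/2)$, it also contains $y+d$. ∎

A run is *relevant* if its period is at most $\tau$ and its length is at least $4\tau$. By the periodicity lemma, distinct relevant runs overlap in fewer than $2\tau$ positions. So at most one of them starts in each cell, and at most one ends there. Each run is relevant for a contiguous range of powers of two. We can thus distribute the runs to the cells of all scales in $O(n+\sum_\tau n/\tau)=O(n)$ time.

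**Algorithm 1** (equations for one window).

1. Sort the pivots and compute the marked positions.
2. Choose an aligning set $M$.
3. Let the *anchors* be the positions of $M$, the first and last positions of relevant runs that lie in the window, and $\mu(c)$ for the first position $c$ of each cell. There are $|M|+O(m/\tau)$ anchors.
4. Sort the anchors $a$ by $S[a..a+12\tau)$. For each pair of neighbours, output the longest common prefix of these strings as an equation, unless it is empty.
5. Do the same with the strings $S(a-12\tau..a]$, read from right to left.

**Lemma 11.** *The output of Algorithm 1 and the run equations together imply every repeat of length $12\tau$ in the window.*

*Proof.* Let $T$ satisfy all these equations. If the strings of two anchors in step 4 share a prefix, then so do the strings of all anchors sorted between them. Hence $T$ preserves this common prefix. The same holds for step 5.

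Now consider a repeat $\langle i,j,12\tau\rangle$ with distance $d$. If $i+o$ and $j+o$ are anchors for some $o\in[0,12\tau)$, then $T$ preserves the parts of the repeat on both sides of offset $o$, and we are done. In particular, we are done if $[i+2\tau,i+4\tau)$ contains a marked position.

Otherwise, Lemma 8(3) shows that $v$ has a constant value $Y$ on $[u,u+3\tau]$, where $u=i+2\tau$. Consider the occurrences of $Y$ that start in $[u,u+4\tau)$. The first one starts before $u+\tau$, the last one starts no earlier than $u+3\tau$, and consecutive ones are at most $\tau=|Y|/2$ apart.

Thus the shortest period $p$ of $Y$ is at most $\tau$. By the periodicity lemma, all distances between these occurrences are multiples of $p$. Their union has shortest period $p$ and length at least $4\tau$, and it lies inside $[i,i+8\tau)$. It therefore extends to a relevant run, and so does its copy $d$ positions later.

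**Case 1: The first run does not contain $[i,i+12\tau)$.** Suppose that it ends at $e<i+12\tau-1$. The mismatch $S[e+1]\ne S[e+1-p]$ lies inside the repeat, so the second run ends at $e+d$. Both $e$ and $e+d$ are anchors, and we are done. If the run starts after $i$, the argument is symmetric.

**Case 2: The first run contains $[i,i+12\tau)$.** Then the second run contains $[j,j+12\tau)$. By the run equations, $T$ has period $p$ on both intervals.

Let $c\in[u,u+\tau)$ and $c'\in[u+d,u+d+\tau)$ be first positions of cells, and let $a=\mu(c)$ and $a'=\mu(c')$. Since $v(c)=Y$ and $v(c')=v(c'-d)=Y$, both anchors start an occurrence of $Y$. This gives $T[a..a+p)=T[a'..a'+p)$.

Moreover, $a$ and $a'-d$ start occurrences of $Y$ in $[u,u+2\tau)$, so $a'\equiv a+d\pmod p$. It follows that $T[a..a+p)=T[a+d..a+d+p)$. The strings $T[i..i+12\tau)$ and $T[j..j+12\tau)$ have period $p$ and agree at $p$ consecutive offsets. Hence they are equal. ∎

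## 5 Computing the Surrogates

A repeat of length at least $\ell_0$ is a union of repeats of length exactly $\ell_0$ with the same distance. It is preserved if they are. In both theorems below, we collect $O(n)$ equations, always including the run equations, and then apply Lemma 1.

### 5.1 Long Repeats

**Theorem 12.** *Let $S$ be a length-$n$ string over a general ordered alphabet, and let $L\in[1,\lg n]$. A surrogate that preserves all repeats of length at least $L$ can be computed in $O((n/L)\lg n)$ time.*

*Proof.* If $L<48$, we sort all symbols. Otherwise, let $\tau$ be the power of two with $12\tau\le L<24\tau$. We run Algorithm 1 on one window that covers $S$.

There are $O(n/\tau)$ pivots of length $2\tau$, so multikey quicksort sorts them in $O(n+(n/\tau)\lg n)$ time. Lemma 9 needs $O((\lg\lg n)^3)$ queries per cell. By Lemma 6, these take $O(n+(n/\tau)(\lg\lg n)^4)$ time in total.

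We write down $Z$, encoded by integers, and choose as $M$ the synchronizing set of Lemma 4. This takes $O(n)$ time and leaves $O(n/\tau)$ anchors. We sort them by multikey quicksort and compare neighbours by scanning, again in $O(n+(n/\tau)\lg n)$ time. Correctness follows from Lemmas 10 and 11. ∎

### 5.2 All Scales at Once

Let $f(d)=\lg d\,(\lg\lg d)^4$.

**Theorem 13.** *Let $S$ be a length-$n$ string over a general ordered alphabet. A surrogate that preserves every repeat $\langle i,j,\ell\rangle$ with $\ell\ge f(j-i)$ can be computed in $O(n)$ time.*

*Proof.* Only constantly many distances satisfy $f(d)<48$, and Lemma 2 handles them. The *scale* of any other distance $d\le n$ is the largest power of two $\tau$ with $12\tau\le f(d)$. It suffices to imply the repeats of length $12\tau$ whose distance has scale $\tau$.

**Counting the Queries.** Let $D$ be the largest distance of scale $\tau$. Then $f(D)<24\tau$, which gives $\lg D=O(\tau/\lg^4\tau)$. Indeed, either $\lg D\le\sqrt\tau$, or $\lg\lg D=\Omega(\lg\tau)$.

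Let $m'$ be the least multiple of $\tau$ that is at least $D+12\tau$. We use windows of length $m=2m'$ that start at the multiples of $m'$, restricted to the cells that meet the unpadded string. Every repeat of length $12\tau$ and distance at most $D$ lies in one of them. Their total length is $O(n)$, and $\lg m=O(\tau/\lg^4\tau)$.

In each window we run Algorithm 1, with the marked positions as $M$ and with mergesort for all sorting. There are $O(\lg\lg m)=O(\lg\tau)$ anchors per cell. The number of queries per cell is

- $O(\lg m)$ for sorting the pivots,
- $O(\lg^3\tau)$ for the marks, and
- $O(\lg\tau\lg m)$ for sorting the anchors.

Each term is $O(\tau/\lg^3\tau)$. So scale $\tau$ uses $O(n/\lg^3\tau)$ queries and further operations, and it produces $O((n/\tau)\lg\tau)$ equations. Over all powers of two, both bounds sum to $O(n)$. It remains to answer the queries.

**A Linear Number of Comparisons.** As in [16], we can answer the queries by scanning, while we maintain classes of positions whose symbols are known to be equal. We never compare two positions of the same class. Each comparison in a scan then either merges two classes or ends the scan. This gives an algorithm $\mathcal A$ that computes the desired surrogate in polynomial time with $O(n)$ comparisons.

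**Small Distances.** We use precomputed decision trees, as is done in [18] for minimum spanning trees. Let $\lambda=\lfloor\sqrt{\lg n}\rfloor$. We run $\mathcal A$ on all strings in $[1,2\lambda]^{2\lambda}$ and merge the executions into a decision tree of depth $O(\lambda)$. This takes $(2\lambda)^{2\lambda}\lambda^{O(1)}=o(n)$ time. Each leaf stores its surrogate as at most $2\lambda$ equations of length one. The tree applies to every string of length $2\lambda$, because such a string is order-isomorphic to one of the enumerated strings.

We cover $S$ by $O(n/\lambda)$ pieces of length $2\lambda$ such that any $\lambda$ consecutive positions lie in one piece. Evaluating the tree on all pieces takes $O(n)$ time. The resulting equations imply all repeats of length $f(d)$ and distance $d$ with $d+f(d)\le\lambda$.

**Large Distances.** Every remaining distance is $\Omega(\lambda)$, so its scale is $\tau=\Omega(\lg\lg n)$. We process only these scales by Algorithm 1. All of them share two instances of Lemma 6, one for each direction, so the term $O(n)$ of that lemma is paid only twice.

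For these scales we have $(\log^*n)^{O(1)}=O(\lg\tau)$. Hence a query costs $O(\lg\tau)$, and scale $\tau=2^s$ takes $O(n/s^2)$ time. The sum over all $s$ is $O(n)$. ∎

## 6 Lower Bounds and Applications

All lower bounds use a block version of the standard argument for element distinctness.

**Lemma 14.** *Let $k\ge2$, $kL\le n$ and $G=\lfloor n/(kL)\rfloor$. Suppose that an algorithm makes fewer than $G\log_2(k!)$ comparisons on every string of length $n$. Then it behaves identically on two strings $S$ and $S'$, where $S$ has pairwise distinct symbols and $S'$ has a repeat of length $L$ and distance less than $kL$.*

*Proof.* Form $G$ consecutive groups of $k$ blocks of length $L$. For each group $\gamma$, choose a permutation $\pi_\gamma$ of $[1,k]$. At offset $o$ of block $a$ in group $\gamma$, write the symbol $(\gamma,\pi_\gamma(a),o)$. Order the symbols lexicographically, and fill any remaining positions with fixed, distinct, larger symbols.

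There are $(k!)^G$ such strings, and a comparison of two different positions has only two possible outcomes on them. So two of these strings produce the same execution. Let $S$ be one of the two.

Some group of $S$ has two blocks with consecutive values of $\pi_\gamma$ whose symbols are never compared with each other. Otherwise the execution would determine all the permutations. Give these two blocks the same value to obtain $S'$. No comparison changes its outcome. ∎

Note that $G\log_2(k!)=\Omega((n/L)\lg k)$. A surrogate of $S$ has pairwise distinct symbols, so it cannot preserve the repeat of $S'$. We take $k=\lfloor n/L\rfloor$, and for the second claim below also $L=\lceil\varphi(n)\rceil$.

**Corollary 15.** *The time bound of Theorem 12 is optimal for every $L\in[1,\lg n]$. If $f$ is replaced by a positive non-decreasing function $\varphi(d)=o(\lg d)$, then the task of Theorem 13 needs $\omega(n)$ comparisons.*

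In the following applications, all input strings are over a general ordered alphabet.

**Corollary 16** (Longest common extensions).

1. *For $L\in[1,\lg n]$, one can build in $O((n/L)\lg n)$ time a structure that answers LCE queries in $O(L)$ worst-case time, and in constant time if the answer is at least $L$. Every structure with worst-case query time $O(L)$ needs $\Omega((n/L)\lg n)$ comparisons for its construction.*
2. *One can build in $O(n)$ time a structure that answers a query $(i,j)$ in $O(f(|i-j|))$ worst-case time, and in constant time if the answer is at least $f(|i-j|)$.*
3. *An online sequence of $q$ LCE queries can be answered in $O(n+q\lg\lg n)$ time.*

*Proof.* For the upper bounds in (1) and (2), answer the query on the surrogate and continue by scanning $S$. If the repeat is preserved, the scan stops at once. Otherwise the answer is below the threshold. For (3), use Lemma 6 with cap $\lg n$, and use (1) with $L=\lg n$ if the cap is reached.

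For the lower bound, let a query make at most $L'=O(L)$ comparisons. Suppose that the construction makes fewer than $\log_2(k!)$ comparisons, where $k=\lfloor n/(2L'+1)\rfloor$. Apply Lemma 14 with block length $2L'+1$. On $S'$, the construction never finds two different positions with equal symbols.

The query for the two equal blocks leaves some position of the second block untouched. Replace the symbol there by a new symbol that is immediately larger. This changes the correct answer but no comparison, a contradiction. ∎

**Corollary 17** (Sparse suffix sorting). *Any $b$ suffixes can be sorted, and the longest common prefixes of neighbours computed, in $O(n+b\lg b)$ time. This is optimal for $b\ge2$.*

*Proof.* Build the structure of Corollary 16(1) for $L=\lg n$. Sort the suffixes by their first $\lg n$ symbols with multikey quicksort. Two suffixes that are still tied can be compared in constant time, so mergesort resolves the ties in $O(b\lg b)$ time. The common prefixes of neighbours take $O(\lg n)$ time each. The total is $O(n+b\lg n)=O(n+b\lg b)$, as one sees by distinguishing $b\le\sqrt n$ from $b>\sqrt n$.

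Sorting $b$ distinct symbols takes $\Omega(b\lg b)$ comparisons. Ordering the first two suffixes of $\mathtt a^n$ requires inspecting $\Omega(n)$ positions. ∎

**Corollary 18** (Long substrings and compression). *A longest repeated substring, or a longest common substring of two strings of total length $n$, can be found in $O(n+(n/\ell)\lg n)$ time, where $\ell\ge1$ is its length. If the Lempel-Ziv factorization has $z$ phrases, then a parsing into at most $z\lg n$ phrases, each a single symbol or a copy of an earlier substring, can be found in $O(n)$ time.*

*Proof.* Two strings are first concatenated with a unique separator. Start with $L=\lg n$ and solve the problem on the surrogate of Theorem 12 in linear time, using its suffix array. The result is correct if its length is at least $L$. Otherwise halve $L$ and repeat. The running times form a geometric sum.

For the parsing, take $L=\lg n$. Splitting the Lempel-Ziv phrases shorter than $L$ into single symbols gives a valid parsing of the surrogate with at most $z\lg n$ phrases. The greedy parsing of the surrogate has no more phrases than this, can be computed in linear time [21], and is valid for $S$. ∎

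Finally, algorithms for repeats of bounded relative distance transfer from integer alphabets without modification. An example is the $O(\alpha n)$ time algorithm for maximal $\alpha$-gapped repeats [10].

**Corollary 19.** *For $\alpha\in[2,n]$, a surrogate that preserves all repeats with $d\le\alpha\ell$ can be computed in $O(n\lg\alpha)$ time, and this is optimal. It has the same maximal repeats with $d\le\alpha\ell$ as $S$.*

*Proof.* Let $d_0$ be a constant with $f(d)\le\sqrt d$ for all $d>d_0$. Combine the equations of Theorem 13 with those of Lemma 2 for distances up to $\max(\alpha^2,d_0)$. At any larger distance, $\ell\ge d/\alpha>\sqrt d\ge f(d)$. Extending a repeat retains the condition $d\le\alpha\ell$, so maximality is the same in both strings. The lower bound is Lemma 14 with $L=1$ and $k=\alpha$. ∎

## 7 Conclusion and Open Questions

Over a general ordered alphabet, only short repeats force an algorithm to spend superlinear time. For a fixed length threshold, we determined the cost of the reduction to integer alphabets up to a constant factor. For a threshold that depends on the distance, a factor $(\lg\lg d)^4$ remains between our two bounds.

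It is open whether all repeats with $\ell\ge\lg d$ can be preserved in linear time. This would seem to require sharing comparisons between scales, whereas our algorithm sorts each scale separately. Our constants are also large, and a version as practical as the runs algorithm of [7] would be of interest.

## References

1. H. Bannai, T. I, S. Inenaga, Y. Nakashima, M. Takeda, K. Tsuruta. The "runs" theorem. *SIAM J. Comput.*, 2017.
2. M. A. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.
3. J. L. Bentley, R. Sedgewick. Fast algorithms for sorting and searching strings. *SODA*, 1997.
4. P. Bille, J. Ellert, J. Fischer, I. L. Gørtz, F. Kurpicz, J. I. Munro, E. Rotenberg. Space efficient construction of Lyndon arrays in linear time. *ICALP*, 2020.
5. R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Inf. Control*, 1986.
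6. M. Crochemore, C. S. Iliopoulos, T. Kociumaka, R. Kundu, S. P. Pissis, J. Radoszewski, W. Rytter, T. Waleń. Near-optimal computation of runs over general alphabet via non-crossing LCE queries. *SPIRE*, 2016.
7. J. Ellert, J. Fischer. Linear time runs over general ordered alphabets. *ICALP*, 2021. arXiv:2102.08670.
8. J. Ellert, P. Gawrychowski, G. Gourdel. Optimal square detection over general alphabets. *SODA*, 2023. arXiv:2303.07229.
9. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.*, 1965.
10. P. Gawrychowski, T. I, S. Inenaga, D. Köppl, F. Manea. Efficiently finding all maximal α-gapped repeats. *STACS*, 2016. arXiv:1509.09237.
11. P. Gawrychowski, T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Universal reconstruction of a string. *Theor. Comput. Sci.*, 2020.
12. P. Gawrychowski, T. Kociumaka, W. Rytter, T. Waleń. Faster longest common extension queries in strings over general alphabets. *CPM*, 2016. arXiv:1602.00447.
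13. J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM*, 2006.
14. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019. arXiv:1904.04228.
15. R. Kolpakov, G. Kucherov. Finding maximal repetitions in a word in linear time. *FOCS*, 1999.
16. D. Kosolobov. Lempel-Ziv factorization may be harder than computing all runs. *STACS*, 2015.
17. D. Kosolobov. Computing runs on a general alphabet. *Inf. Process. Lett.*, 2016. arXiv:1507.01231.
18. S. Pettie, V. Ramachandran. An optimal minimum spanning tree algorithm. *J. ACM*, 2002.
19. S. Schleimer, D. S. Wilkerson, A. Aiken. Winnowing: local algorithms for document fingerprinting. *SIGMOD*, 2003.
20. R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *J. ACM*, 1975.
21. M. Crochemore, L. Ilie. Computing longest previous factor in linear time and applications. *Inf. Process. Lett.*, 2008.
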